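\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\cbar}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\CC}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\post}{\operatorname{post}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\title[Invariant Jordan curves for carpet maps]{A direct construction of invariant Jordan curves for Sierpi\'nski carpet rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Ha\"{\i}ssinsky, Meyer and Zeng showed that every sufficiently high iterate of a postcritically finite rational map with Sierpi\'nski carpet Julia set has an invariant Jordan curve through the postcritical set. We give a short direct proof that does not rely on the theory of expanding Thurston maps. The curve may be prescribed up to isotopy, and the argument also covers maps whose Julia set is the whole sphere.
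\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One would like to describe every postcritically finite rational map by finitely many combinatorial data. Hubbard trees do this for polynomials \cite{DH}. For other maps one looks for an invariant graph through the postcritical set, since such a graph cuts out a Markov partition. When there are no Fatou components, Bonk--Meyer \cite{BM} and Cannon--Floyd--Parry \cite{CFP} found graphs of the simplest possible shape.

\begin{theorem}\label{thm:sphere}
Suppose that the Julia set of a postcritically finite rational map $R$ is $\cbar$. For every sufficiently large $n$, some Jordan curve $\Gamma\supset\post(R)$ satisfies $R^n(\Gamma)\subset\Gamma$.
\end{theorem}

The subject of this note is the counterpart for carpets, due to Gao, Ha\"{\i}ssinsky, Meyer and Zeng \cite[Theorem~1.2]{GHMZ}.

\begin{theorem}\label{thm:main}
Suppose that the Julia set of a postcritically finite rational map $R$ is homeomorphic to the Sierpi\'nski carpet. For every sufficiently large $n$, some Jordan curve $\Gamma\supset\post(R)$ satisfies $R^n(\Gamma)\subset\Gamma$.
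\end{theorem}

We also prove the refinement noted in \cite{GHMZ}.

\begin{theorem}\label{thm:isotopy}
In Theorem~\ref{thm:main}, the curve $\Gamma$ can be taken isotopic rel.\ $\post(R)$ to any given Jordan curve $\widetilde\Gamma\supset\post(R)$, once $n\ge n_0(\widetilde\Gamma)$.
\end{theorem}

The proof in \cite{GHMZ} first shows that $R$ descends to an expanding Thurston map. It then applies the construction of Bonk and Meyer, modified so that certain sectors at the postcritical points are subdivided. Finally it lifts the resulting curve to $\cbar$ by a landing argument. Two observations allow us to dispense with all of these steps.

First, every map $z\mapsto z^d$ sends $[-1,1]$ into itself. So the curve can be prescribed in the postcritical Fotou components from the outset: it is the real diameter in B\"ottcher coordinates. Second, the preimages of a collar of the initial curve give disjoint neighborhoods of disjoint edges at every level. These neighborhoods are nested along the construction. This yields both convergence and injectivity, with no lifting of isotopies and no combinatorial expansion.

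\begin{remark}
The general plan, which is to approximate a graph inside its own preimage and then iterate, goes back to Farrell and Jones \cite{FJ}. It is also the plan of \cite[Chapters~11 and~15]{BM}, from which we take the replacement of edges by edge paths and the use of Menger's theorem. Rees \cite{Re} works with tile boundaries and nested neighborhoods to build invariant graphs for carpet maps without critical points in the Julia set. Cui, Gao and Zeng \cite{CGZ1} construct invariant graphs that cross Fatou components along internal rays; their graphs need not be Jordan curves. Their later work \cite{CGZ2} uses a version of Theorem~\ref{thm:main} as an input. Lemma~\ref{lem:buried} and the idea of applying Moore's theorem come from \cite{GHMZ}, though here no dynamics is considered on the quotient.
\end{remark}

\subsection{Outline}
Section~\ref{sec:background} collects classical facts. In Section~\ref{sec:initial} we choose a Jordan curve $\CC$ made of diameters and of arcs in the Julia set. In Section~\ref{sec:paths} each of the latter arcs is replaced by a nearby path in $R^{-n}(\CC)$. In Section~\ref{sec:limit} we repeat this replacement and pass to the limit, which proves Theorem~\ref{thm:main}. Section~\ref{sec:isotopy} is needed only for Theorem~\ref{thm:isotopy}.

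\subsection{Notation}
Throughout, $R$ is as in Theorem~\ref{thm:main} and $\J$ is its Julia set. The postcritical set $\post(R)$ consists of the points $R^m(c)$ with $c$ critical and $m\ge1$. It is forward invariant and contains the critical values of all iterates. Its parts in the Julia and Fatou sets are written $\post_{\J}(R)$ and $\post_{\mathcal F}(R)$. Distances are spherical unless stated otherwise, and $\D$ is the unit disk.

\section{Rational maps with carpet Julia sets}\label{sec:background}

\subsection{Branched coverings}\label{sec:cover}
Let $D$ be a Jordan domain with at most one postcritical point. On each component of $R^{-m}(D)$, the map $R^m$ is topologically equivalent to some $z\mapsto z^d$ on $\D$, and it can branch only over that point. So the component contains exactly one preimage of the postcritical point, and is mapped homeomorphically if there is no such point.

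\subsection{Fatou components}\label{sec:fatou}
Since $\J$ is a carpet, the Fatou components are Jordan domains with pairwise disjoint closures, and for each $\epsilon>0$ only finitely many have diameter at least $\epsilon$ \cite{Wh}. By the theorems of B\"ottcher and Carath\'eodory (see \cite{DH,Mi}), they have parametrizations $\phi_\Omega\colon\overline\D\to\overline\Omega$, homeomorphic and conformal inside, with
\begin{equation}\label{eq:bottcher}
R(\phi_\Omega(z))=\phi_{R(\Omega)}(z^{d_\Omega})
\end{equation}
for some integers $d_\Omega\ge1$. We call $\phi_\Omega(0)$ the \emph{center} of $\Omega$. The image of a closed radius is a \emph{ray}, which \emph{lands} at its endpoint in $\J$. Distinct rays land at distinct points. The set $\post_{\mathcal F}(R)$ is nonempty and consists of centers.

\begin{lemma}\label{lem:buried}
No postcritical point lies on the boundary of a Fatou component.
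\end{lemma}

\begin{proof}
A ray landing at $R^m(c)$, with $c$ critical, would lift under $R^m$ to at least two rays landing at $c$.
\end{proof}

\subsection{Orbifold metric}
The orbifold metric is a conformal metric on $\cbar\setminus\post_{\mathcal F}(R)$. Its density is smooth and positive, apart from singularities of order $|z-p|^{-\beta}$, $0<\beta<1$, at the points $p\in\post_\J(R)$. For each compact set $Q\subset\cbar\setminus\post_{\mathcal F}(R)$ there is $\lambda>1$ such that $R$ expands this metric by at least $\lambda$ on $R^{-1}(Q)$; see \cite[\S19]{Mi}. We need the following standard consequence.

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $D$ be a Jordan domain with at most one postcritical point, and assume $\overline D\cap\post_{\mathcal F}(R)=\emptyset$. Then the largest diameter of a component of $R^{-m}(D)$ tends to $0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
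Remove from $\cbar$ the sets $\phi_\Omega(\{|z|<r\})$ centered at $\post_{\mathcal F}(R)$, with $r$ small. This leaves a compact neighborhood $Q$ of $\overline D$ with $R^{-1}(Q)\subset Q$. Cover $\overline D$ by finitely many round disks in $Q$ whose closures contain no postcritical point except possibly the center. Their radii have bounded orbifold length. So, by \S\ref{sec:cover}, the components of their preimages under $R^m$ have diameter $O(\lambda^{-m})$.

Now identify $\overline D$ with $\overline\D$ so that the postcritical point in $D$, if any, is $0$. There is $M$ such that every radius of $D$ splits into $M$ arcs, each inside one of the round disks. A component of $R^{-m}(D)$ is a union of lifts of radii issuing from a single point. Hence its diameter is $O(\lambda^{-m})$ too.
\end{proof}

\section{Jordan curves that contain diameters}\label{sec:initial}

Call a Fatou component $\Omega$ \emph{marked} if its center is postcritical, and call $\phi_\Omega([-1,1])$ a \emph{marked diameter} in this case. By \eqref{eq:bottcher}, $R$ maps each of the two rays in a marked diameter homeomorphically onto a ray in a marked diameter. Let $P$ consist of $\post(R)$ and the endpoints of the marked diameters. Then $\#P\ge3$ and $R(P)\subset P$.

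\begin{lemma}\label{lem:curve}
There is a Jordan curve $\CC\supset P$ that meets the closure of each marked component exactly in its marked diameter, and misses the closures of all other Fatou components.
\end{lemma}

\begin{proof}
Moore's theorem \cite{Mo} states that a nontrivial upper semicontinuous decomposition of the sphere into nonseparating continua has a sphere as its quotient. By \S\ref{sec:fatou} it applies when we collapse the closure of each unmarked component to a point. Let $\pi\colon\cbar\to S^2$ be the quotient map and $Z\subset S^2$ the countable set of these points. The closed marked components and the points of $\post_\J(R)$ are pairwise disjoint and avoid $\pi^{-1}(Z)$, by Lemma~\ref{lem:buried}. So $\pi$ embeds them in $S^2\setminus Z$ as disjoint closed disks and points.

Take any Jordan curve $A\supset\pi(\post(R))$. After an isotopy rel.\ $\pi(\post(R))$, it meets each of these disks exactly in the image of the marked diameter. Indeed, by the Schoenflies theorem there is a small disk about the center that $A$ crosses in a single arc, and we inflate this disk. The set $\pi(P)$ cuts the rest of $A$ into finitely many arcs. Each can be moved with fixed endpoints, away from the disks and the other arcs, through uncountably many arcs with pairwise disjoint interiors. Thus a further isotopy makes $A$ avoid $Z$. Now $\pi$ maps the compact set $\CC=\pi^{-1}(A)$ bijectively onto $A$, so $\CC$ is the required curve.
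\end{proof}

\subsection{Tiles}
Fix such a curve $\CC$. The \emph{$m$-vertices} are the points of $R^{-m}(P)$. The \emph{$m$-edges} and \emph{$m$-tiles} are the closures of the components of $R^{-m}(\CC\setminus P)$ and of $\cbar\setminus R^{-m}(\CC)$, respectively. As $P$ contains the critical values of $R^m$, these form a cell decomposition of $\cbar$, and $R^m$ maps each cell homeomorphically onto a cell of level $0$ (see \cite[Chapter~5]{BM}). In particular, the boundary of a tile is a cycle of at least three edges.

By the choice of $\CC$, every edge is either a ray or a subset of $\J$. In the second case we call it a \emph{Julia edge}. A ray that is an $m$-edge is an edge of all higher levels as well.

\subsection{Boxes}
Using the Schoenflies theorem, embed a collar $\CC\times[-1,1]$ in $\cbar$, with $\CC\times\{0\}$ identified with $\CC$. Choose open arcs $I_a\subset\CC$ around the points $a\in P$, with pairwise disjoint closures. For a $0$-edge $E$, let $I_E$ be $E$ without its endpoints. The \emph{box} of a $0$-vertex or $0$-edge $c$ is the Jordan domain
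\[
B^0(c)=I_c\times(-1,1).
\]
Note that $B^0(a)\cap P=\{a\}$ and $B^0(E)\cap P=\emptyset$.

The box $B^m(c)$ of an $m$-vertex or $m$-edge $c$ is the component of $R^{-m}(B^0(R^m(c)))$ that contains $c$, endpoints excepted if $c$ is an edge. The \emph{sleeve} of an $m$-edge $e$ with endpoints $v,w$ is
\[
N^m(e)=B^m(v)\cup B^m(e)\cup B^m(w).
\]
It is a connected open neighborhood of $e$. By connectedness, $R$ maps the box of a cell of level $m+1$ into the box of its image of level $m$. The same then holds for sleeves.

\begin{lemma}\label{lem:boxes}
\leavevmode
\begin{enumerate}
\item If the box of an $m$-vertex $v$ meets the box of an $m$-edge $e$, then $v$ is an endpoint of $e$.
\item Disjoint $m$-edges have disjoint sleeves.
\item The largest diameter of the sleeve of a Julia $m$-edge tends to $0$ as $m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct $m$-vertices have disjoint boxes, and so do distinct $m$-edges. This is clear for $m=0$ and follows from \S\ref{sec:cover} in general.

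For (1), put $a=R^m(v)$ and $E=R^m(e)$. The set $B^0(a)\cap B^0(E)=(I_a\cap I_E)\times(-1,1)$ is nonempty, so $a$ is an endpoint of $E$ and this set is connected. Its homeomorphic lift in $B^m(e)$ meets $B^m(v)$, and hence lies in $B^m(v)$. The lift also accumulates at the endpoint $v'$ of $e$ over $a$. So $B^m(v)$ meets $B^m(v')$, and $v=v'$.

Now (2) follows at once. For (3), apply Lemma~\ref{lem:shrink} to the boxes of the Julia $0$-edges and of their endpoints.
\end{proof}

\section{Jordan curves made of $n$-edges}\label{sec:paths}

The goal of this section is to redraw $\CC$ inside $R^{-n}(\CC)$ without changing the marked diameters.

\begin{proposition}\label{prop:paths}
Let $n$ be sufficiently large. Then to each Julia $0$-edge $E$, with endpoints $a$ and $b$, one can assign a simple path $E^+$ of $n$-edges from $a$ to $b$, so that the following hold.
\begin{enumerate}
\item The paths $E^+$ and the marked diameters meet only at common endpoints. They therefore form a Jordan curve $\CC^+$.
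\item $E^+$ consists of three consecutive nontrivial edge paths, called its \emph{pieces}, which lie in $B^0(a)$, $B^0(E)$ and $B^0(b)$ respectively. The box assigned to a piece also contains $\overline{N^n(e)}$ for every Julia edge $e$ of that piece.
\end{enumerate}
\end{proposition}

Let $U$ be the union of the marked components. For a closed arc $K\subset\CC\cap\J$, put
\[
G^n(K)=\bigcup\,\{\partial X\setminus U : X \text{ is an $n$-tile that meets } K\}.
\]
Recall that a graph with at least three vertices is \emph{$2$-connected} if it is connected and stays so when any one vertex is deleted.

\begin{lemma}\label{lem:graphs}
Given $K$ and $\epsilon>0$, the following holds for all large $n$. The set $G^n(K)$ is a connected union of $n$-edges in the $\epsilon$-neighborhood of $K$. It is $2$-connected if $K$ contains no endpoint of a marked diameter.
\end{lemma}

\begin{proof}
Let $\eta_n$ be the largest diameter of $X\cap\J$, where $X$ is an $n$-tile. Each marked component meets each side of $\CC$ in a half-disk. Cutting these half-disks off a $0$-tile $X_0$ leaves a Jordan domain $D$ without postcritical points, whose closure contains $X_0\cap\J$ and avoids $\post_{\mathcal F}(R)$. If $R^n(X)=X_0$, then $X\cap\J$ lies in the closure of a component of $R^{-n}(D)$. So $\eta_n\to0$ by Lemma~\ref{lem:shrink}.

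Let $X$ be an $n$-tile that meets $K$. If $\partial X$ enters a Fatou component $\Omega$, it crosses $\Omega$ along two rays, and these land in $X\cap\J$. Thus all such components come within $\eta_n$ of $K$ and of each other. For large $n$, uniformly in $X$, we conclude:
\begin{itemize}
\item the unmarked ones have diameter less than $\epsilon/2$, since the finitely many larger unmarked components have positive distance from $\CC$;
\item at most one of them is marked, and none is if $K$ contains no endpoint of a marked diameter.
\end{itemize}
Hence $\partial X\setminus U$ is a cycle or a nontrivial edge path, and it lies in the $\epsilon$-neighborhood of $K$.

Since $K$ is connected, any two tiles that meet $K$ are joined by a chain of distinct tiles in which neighbors share a point of $K$. Such a point lies on both boundaries and outside $U$. So $G^n(K)$ is connected. By inserting the other tiles around these points, we may arrange that neighbors in the chain share an edge. If $K$ contains no endpoint of a marked diameter, then $G^n(K)$ is thus a union of cycles linked by common edges, and so it is $2$-connected.
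\end{proof}

We use Menger's theorem in the following form \cite[\S3.3]{Di}: if $a,u,u'$ are distinct vertices of a $2$-connected graph, then there are simple paths from $a$ to $u$ and from $a$ to $u'$ that have only $a$ in common.

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
For each $a\in P\cap\J$, choose a closed arc $K_a\subset I_a\cap\J$ that is a neighborhood of $a$ in $\CC\cap\J$. For each Julia $0$-edge $E$ with endpoints $a,b$, let $K_E$ be the closure of $E\setminus(K_a\cup K_b)$. Then $K_c\subset B^0(c)$ for each of these cells $c$. Two of the arcs meet only if they are $K_a$ and $K_E$ with $a$ an endpoint of $E$.

Put $G_c=G^n(K_c)$. By Lemma~\ref{lem:graphs} and Lemma~\ref{lem:boxes}(3), the following holds for all large $n$. The graphs $G_c$ are connected, they are disjoint whenever the arcs $K_c$ are, and $B^0(c)$ contains $G_c$ together with the closed sleeves of its Julia edges. In particular $G_E\cap P=\emptyset$ and $G_a\cap P=\{a\}$. If $a$ is an endpoint of $E$, then $G_a$ and $G_E$ share a vertex, because a tile containing the point $K_a\cap K_E$ contributes to both.

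As the middle piece of $E^+$, take a shortest edge path in $G_E$ from $G_a$ to $G_b$. It meets $G_a$ and $G_b$ only at its endpoints. Write $u(E,a)\ne a$ for its endpoint in $G_a$. We choose the outer pieces one vertex $a$ at a time.

If $a$ is an endpoint of a marked diameter, just one Julia $0$-edge $E$ ends at $a$. We join $a$ to $u(E,a)$ by a simple path in $G_a$. Otherwise two Julia $0$-edges $E,E'$ end at $a$, and $G_a$ is $2$-connected. The vertices $u(E,a)$ and $u(E',a)$ differ, since $G_E\cap G_{E'}=\emptyset$. Menger's theorem joins them to $a$ by paths in $G_a$ that meet only at $a$.

Property (2) holds by construction. So does (1), since the graphs $G_c$ avoid $U$.
\end{proof}

\section{Limits of Jordan curves}\label{sec:limit}

Fix any $n$ for which Proposition~\ref{prop:paths} holds, and put $F=R^n$. We extend the operation $E\mapsto E^+$ to edges $e$ of any level $m$.

If $e$ is a ray, let $e^+=e$. If $e$ is a Julia edge and $E=R^m(e)$, let $e^+$ be the lift of $E^+$ under $R^m$ whose middle piece lies in $B^m(e)$. There is exactly one such lift, because $R^m\colon B^m(e)\to B^0(E)$ is a homeomorphism and the interior of $E^+$ avoids $P$. In both cases $e^+$ is a simple path of $(m+n)$-edges whose interior is a component of $R^{-m}(\CC^+\setminus P)$.

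\begin{lemma}\label{lem:replace}
Let $e$ be an $m$-edge.
\begin{enumerate}
\item $e^+$ has the same endpoints as $e$.
\item $N^m(e)$ contains $e^+$, as well as $\overline{N^{m+n}(e')}$ for every Julia edge $e'$ of $e^+$.
\item If $m\ge n$, then $F(e^+)=F(e)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are clear for rays, so let $e$ be a Julia edge. An outer piece of $e^+$ is connected and is mapped by $R^m$ into $B^0(a)$, for an endpoint $a$ of $R^m(e)$. So it lies in the box of an $m$-vertex $v$ over $a$, and it ends at $v$, the only preimage of $a$ in that box. This piece meets the middle piece, which lies in $B^m(e)$. By Lemma~\ref{lem:boxes}(1), $v$ is the endpoint of $e$ over $a$. This proves (1), and shows that the pieces of $e^+$ lie in the three boxes that make up $N^m(e)$.

Let $e'$ be a Julia edge of a piece that lies in $B^m(c)$. The connected set $\overline{N^{m+n}(e')}$ meets $B^m(c)$. It is mapped by $R^m$ into $\overline{N^n(R^m(e'))}$, which lies in $B^0(R^m(c))$ by Proposition~\ref{prop:paths}(2). So it lies in $B^m(c)$, which proves (2).

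Finally, $F(e^+)$ is a lift of $R^m(e)^+$ under $R^{m-n}$ with middle piece in $F(B^m(e))\subset B^{m-n}(F(e))$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\CC_0=\CC$. Suppose that $\CC_k$ is a Jordan curve made of at least three $kn$-edges, and let $\CC_{k+1}$ arise by replacing each of its edges $e$ by $e^+$. These arcs have distinct pairs of endpoints by Lemma~\ref{lem:replace}(1). So their interiors are distinct components of $F^{-k}(\CC^+\setminus P)$. They are therefore pairwise disjoint and contain no $kn$-vertex, and $\CC_{k+1}$ is again a Jordan curve. We have $F(\CC_1)\subset\CC_0$, and Lemma~\ref{lem:replace}(3) gives by induction
\begin{equation}\label{eq:invariant}
F(\CC_{k+1})\subset\CC_k\qquad(k\ge0).
\end{equation}

We parametrize these curves by homeomorphisms $\gamma_k\colon\mathbb R/\mathbb Z\to\CC_k$, with $\gamma_0$ arbitrary. The preimage under $\gamma_k$ of an edge of $\CC_k$ is called a \emph{$k$-interval}, of ray or Julia type according to the edge. On ray $k$-intervals let $\gamma_{k+1}=\gamma_k$. On the $k$-interval of a Julia edge $e$, let $\gamma_{k+1}$ have the same values as $\gamma_k$ at the endpoints and run through $e^+$, spending equal time on each edge. Then a ray interval remains one at all later levels, while Julia $k$-intervals have length at most $3^{-k}$.

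Let $I$ be the $k$-interval of an edge $e$. By Lemma~\ref{lem:replace}(2) and induction on $j-k$, all the arcs $\gamma_j(I)$ with $j>k$ lie in the compact set
\[
e^+\cup\bigcup\,\bigl\{\overline{N^{(k+1)n}(e')} : e' \text{ is a Julia edge of } e^+\bigr\}\subset N^{kn}(e).
\]
The sleeves of Julia edges shrink by Lemma~\ref{lem:boxes}(3), and nothing changes on ray intervals. So the maps $\gamma_k$ converge uniformly to a continuous map $\gamma$, and
\begin{equation}\label{eq:trapped}
\gamma(I)\subset N^{kn}(e).
\end{equation}
Let $\Gamma$ be the image of $\gamma$. It contains $P$, since $\gamma=\gamma_0$ on $\gamma_0^{-1}(P)$. By \eqref{eq:invariant} and uniform convergence, $F(\Gamma)\subset\Gamma$.

\begin{claim}
The map $\gamma$ is injective.
\end{claim}

Let $s\ne t$. If both points lie in ray intervals, then $\gamma(s)=\gamma_k(s)\ne\gamma_k(t)=\gamma(t)$ for large $k$. So assume that $s$ lies in no ray interval of any level. Then the $k$-intervals containing $s$ shrink to $s$. Either the same is true for $t$, or $t$ lies in a fixed ray interval, which is closed and does not contain $s$. In both cases $s$ and $t$ lie in disjoint $k$-intervals for large $k$. The corresponding edges of $\CC_k$ are disjoint, and so are their sleeves by Lemma~\ref{lem:boxes}(2). Now \eqref{eq:trapped} gives $\gamma(s)\ne\gamma(t)$.

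Thus $\Gamma$ is an $R^n$-invariant Jordan curve through $\post(R)$.
\end{proof}

\begin{rem}
The same argument proves Theorem~\ref{thm:sphere}. In that case $P=\post(R)$ has at least three points, any Jordan curve through $P$ serves as $\CC$, and all edges are Julia edges.
\end{rem}

\section{Isotopy classes}\label{sec:isotopy}

We need two facts from surface topology. In both, $Y$ is a finite set of at least three points in a $2$-sphere. Note that $\#\post(R)\ge3$, since otherwise $R$ is conjugate to $z^{\pm d}$ and $\J$ is a circle.

\begin{enumerate}
\item[(I)] For each Jordan curve $\CC\supset Y$ there is $\delta>0$ with the following property. Suppose a Jordan curve passes through $Y$ in the same cyclic order, and each of its arcs between consecutive points of $Y$ lies in the $\delta$-neighborhood of the corresponding arc of $\CC$. Then it is isotopic to $\CC$ rel.\ $Y$ \cite[Proposition~11.7]{BM}.
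\item[(II)] Suppose two homeomorphisms between spheres are joined by a homotopy that is constant on $Y$ and keeps all other points off the image of $Y$. Then they are isotopic rel.\ $Y$ (Baer--Epstein; see \cite[\S6]{Ep} and \cite[\S1.4]{FM}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:isotopy}]
Choose the collar thin and the arcs $I_a$ short. Then \eqref{eq:trapped} with $k=0$ and (I) show that $\Gamma$ is isotopic to $\CC$ rel.\ $P$. It remains to choose $\CC$ in the class of $\widetilde\Gamma$.

Call $A\subset S^2$ \emph{admissible} if it is one of the curves produced in the proof of Lemma~\ref{lem:curve}. That proof gives an admissible curve in every isotopy class rel.\ $\pi(\post(R))$. For admissible $A$, the map $\pi$ sends $\pi^{-1}(A)$ homeomorphically onto $A$, and its two sides onto the two sides of $A$. By the Schoenflies theorem there is a homeomorphism $h_A\colon\cbar\to S^2$ that agrees with $\pi$ on $\pi^{-1}(A)$ and matches the sides in the same way.

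Identify each closed side of $A$ with $\overline\D$ and interpolate linearly. This joins $h_A$ to $\pi$ by a homotopy that is constant on $\post(R)$ and keeps all other points off $\pi(\post(R))$. By (II), all the maps $h_A$ are therefore isotopic to one another rel.\ $\post(R)$.

Fix an admissible curve $A_0$, and choose an admissible curve $A$ isotopic to $h_{A_0}(\widetilde\Gamma)$. Then $\CC=\pi^{-1}(A)=h_A^{-1}(A)$ is isotopic rel.\ $\post(R)$ to $h_{A_0}^{-1}(A)$, and hence to $\widetilde\Gamma$.
\end{proof}

\end{document}
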